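\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\co{\mathcal O}
\def\ve{\varepsilon}
\def\mcl{m_{\mathrm{cl}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\len}{len}

\begin{document}

\title[Ranks of universal forms, empty boxes and signs of units]
{Ranks of universal quadratic forms,\\ empty boxes and signs of units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a factor of the order of the regulator, the minimal ranks of classical and non-classical universal quadratic forms over every totally real field with units of all signatures, and over every totally real cubic field. For small regulators these ranks are essentially the number of indecomposables and its square root. We also show that in each degree $d$, the ranks grow as a power of the discriminant as soon as the signature rank of the units exceeds $d/2$. The main tool is a lower bound for the rank that does not need elements of trace one.
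\end{abstract}

\setcounter{tocdepth}{1}
\maketitle
\tableofcontents

\section{Introduction}

By Lagrange's theorem, a positive definite quadratic form needs only four variables to represent all positive integers. Over a totally real number field $K$, a totally positive form that represents all totally positive integers is called \emph{universal}. Siegel \cite{Si} showed that sums of squares are universal only over $\Q$ and $\Q(\sqrt5)$, whereas by Hsia, Kitaoka, and Kneser \cite{HKK} some universal form always exists. The basic question is thus how many variables it needs. Kitaoka's Conjecture, recently proved by Kala, Kominers, Oller, and Yatsyna \cite{KKOY}, concerns the fields in which three variables suffice. We are interested in the order of magnitude of the answer in a fixed degree.

Over real quadratic fields, the ranks are governed by the \emph{indecomposables}, i.e., the totally positive integers that are not sums of two such integers. These can be read off from a continued fraction \cite{DS}. The rank may stay bounded, as B.~M.~Kim \cite{Ki} showed for $\Q(\sqrt{n^2-1})$, but Blomer and Kala \cite{BK} proved that it may also be arbitrarily large.

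In higher degrees, the main source of lower bounds has been Yatsyna's method \cite{Ya}. It requires a totally positive element $\delta$ of the codifferent and many totally positive integers $\alpha$ with $\Tr(\delta\alpha)=1$. Kala and Tinkov\'a \cite{KT} used it to show that over the monogenic simplest cubic fields, both the number of indecomposables and the minimal rank of a classical universal form have order $\Delta^{1/2}$, where $\Delta$ is the discriminant. Lower bounds by a power of $\Delta$ were then found by Kala and Man \cite{KM} for biquadratic fields of signature rank at least $3$, and by Yatsyna \cite{Ya2} for a family of fields in each degree. Oller \cite{Ol} obtained them for most cubic fields, and for fields without intermediate subfields in which some $\delta$ has very small norm. However, indecomposables need not have trace one for any $\delta$ \cite{KT}, and their minimal traces are unbounded already in cubic orders \cite{Ti}.

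\medskip

In this article we do without elements of trace one. Let $\co$ be an order in a totally real field $K$ of degree $d\geq2$, with discriminant $\Delta$ and regulator $R$, viewed as a lattice in $\R^d$. Let $m(\co)$ be the minimal rank of a universal quadratic lattice over $\co$, let $\mcl(\co)$ be the minimal rank of a classical one, and let $\iota(\co)$ be the number of indecomposables up to totally positive units.

Call a vector $y\in\R^d_{>0}$ \emph{empty} if the open box $\prod_\sigma(0,y_\sigma)$ contains no element of $\co$, and put
\[
P(y)=\#\Big(\co\cap\prod_{\sigma=1}^d[-y_\sigma,y_\sigma]\Big),\qquad
u(\co)=\max_{y\text{ empty}}P(y).
\]
The number $u(\co)$ takes over the role that the largest odd-indexed partial quotient plays in degree $2$. In the following Theorems, \emph{all implied constants depend only on $d$}.

\begin{theorem}\label{thm:main}
Assume that $\co$ has units of all signatures, or that $d\leq3$. Then
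\[
u(\co)\ll \mcl(\co)\ll\iota(\co)\ll R\,u(\co)
\qquad\text{and}\qquad
u(\co)^{1/2}\ll m(\co)\ll R\,u(\co)^{1/2}.
\]
\end{theorem}

In every family of such orders with $R=\Delta^{o(1)}$, we therefore have
\[
\mcl(\co)=\iota(\co)\,\Delta^{o(1)}\qquad\text{and}\qquad m(\co)=\iota(\co)^{1/2}\Delta^{o(1)},
\]
without any need to find the indecomposables first. The upper bounds are attained by free lattices, and so the same estimates hold for quadratic forms.

When there are units of all signatures, $u(\co)$ has a simple arithmetic meaning. Put
\[
\nu=\Delta\cdot\min\{|N(\delta)|\mid 0\neq\delta\in\co^\vee\}.
\]
For the maximal order, $\nu$ is the least norm of an integral ideal in the class of the different.

\begin{theorem}\label{thm:allsign}
If $\co$ has units of all signatures, then $u(\co)\asymp\Delta^{1/2}/\nu\gg\Delta^{1/(2d-2)}$. In particular,
\[
\mcl(\co)\gg\Delta^{1/(2d-2)}\qquad\text{and}\qquad m(\co)\gg\Delta^{1/(4d-4)}.
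\]
\end{theorem}

For cubic fields, the last two bounds are due to Oller \cite{Ol}. In general degree he obtained the main term $\Delta^{1/2}/\nu$ (with $\nu$ defined using only totally positive $\delta$) for fields without intermediate subfields in the range $\nu=o(\Delta^{1/(2d-2)})$. Theorems \ref{thm:main} and \ref{thm:allsign} need neither of these two restrictions.

For arbitrary orders, the same invariant still controls the ranks polynomially. Recall that the \emph{signature rank} of $\co$ is the number $s$ such that its units have exactly $2^s$ signatures.

\begin{theorem}\label{thm:general}
Let $\co$ be any totally real order of degree $d\geq 2$ and signature rank $s$. Then
\begin{enumerate}
\item $u(\co)^{1/d}\ll\mcl(\co)\ll\iota(\co)\ll R\,u(\co)$ and $u(\co)^{1/(2d-1)}\ll m(\co)\ll R\,u(\co)^{1/2}$,
\item $u(\co)\gg\Delta^{1/(4d-4)}$ if $s>d/2$,
\item $u(\co)\gg\Delta^{1/(d^2-d)}$ if $s\geq2$ and $K$ has no subfields other than $\Q$ and $K$.
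\end{enumerate}
\end{theorem}

Thus \emph{every} field with $s>d/2$ requires at least a fixed power of $\Delta$ variables, and in prime degree a single unit of mixed signs is enough. Kim's fields have $s=d/2$, and so the threshold in (2) cannot be lowered in general. The idea of using units to move elements from other signatures into the totally positive one comes from \cite{KM}, where the exponents for biquadratic fields are better than those given by Theorem \ref{thm:general}.

\medskip

The estimates of $u(\co)$ in Section \ref{sec:boxes} and the upper bounds in Section \ref{sec:upper} use only the geometry of numbers. The main work lies in the lower bounds. We rescale a sequence of orders so that it converges to a closed subgroup $\Gamma\subset\R^d$ (Section \ref{sec:limits}). In Section \ref{sec:chains} we prove that if lattices of rank $r$ represent many more than $r^j$ elements close to a point $\alpha\in\Gamma$, then $2\alpha$ dominates a sum of $j+1$ non-trivial non-negative elements of $\Gamma$; for classical lattices, so does $\alpha$. The summands come from the centroids of nested clusters of representing vectors. This step is inspired by the work of Balla, Dr\"axler, Keevash, and Sudakov \cite{BDKS} on spherical codes with few angles. In Section \ref{sec:lower} we then find points $\alpha$ that dominate no long sums.

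Let us also state what we do not achieve. The factor $R$ remains, and so for large regulators our upper and lower bounds are far apart. Moreover, the constants in the lower bounds come from a compactness argument, and we obtain nothing about the growth of the ranks with the degree.

\section{Preliminaries}\label{sec:prel}

We embed $K$ into $\R^d$ by its real embeddings and multiply vectors coordinatewise. The \emph{norm} $N(x)$ and \emph{trace} $\Tr(x)$ are the product and sum of the coordinates $x_\sigma$. We write $x\prec y$ (or $x\preceq y$) if $x_\sigma<y_\sigma$ (or $x_\sigma\leq y_\sigma$) for all $\sigma$, and we put $\co^+=\{\alpha\in\co\mid\alpha\succ0\}$. Further,
\[
|x|=(|x_1|,\dots,|x_d|),\qquad \|x\|=|x_1|+\dots+|x_d|,
\]
and $e_1,\dots,e_d$ is the standard basis of $\R^d$. The lattice $\co$ has covolume $\Delta^{1/2}$, and its dual lattice is the \emph{codifferent} $\co^\vee$.

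A \emph{quadratic lattice} of rank $r$ is a finitely generated $\co$-module $L$ that spans an $r$-dimensional $K$-vector space with a symmetric bilinear form $B$, such that $Q(v)=B(v,v)\in\co^+$ for all non-zero $v\in L$. Then $L\cong\Z^{dr}$ as a group and $2B(L,L)\subset\co$. The lattice is \emph{classical} if $B(L,L)\subset\co$, and \emph{universal} if $Q$ attains every value in $\co^+$.

We will use the following standard facts (see \cite[Chapter VIII]{Ca}). Let $\Lambda\subset\R^d$ be a lattice with successive minima $\lambda_1\leq\dots\leq\lambda_d$ with respect to the maximum norm. Its covolume is $\asymp\lambda_1\cdots\lambda_d$, its covering radius is $\asymp\lambda_d$, and the first minimum of its dual is $\asymp1/\lambda_d$. There is a \emph{reduced basis} $b_1,\dots,b_d$ of $\Lambda$, i.e., one with
\begin{equation}\label{eq:reduced}
\|t_1b_1+\dots+t_db_d\|\asymp\max_i|t_i|\lambda_i\qquad\text{for all }t_i\in\R.
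\end{equation}
Taking $\Lambda=y^{-1}\co$, we deduce that
\begin{equation}\label{eq:count}
P(y)\asymp\prod_{i=1}^d\max(1,1/\lambda_i).
\end{equation}
In particular, $P(y)\gg N(y)/\Delta^{1/2}$, and the two sides are comparable if $\lambda_d\ll1$. Also $P(y)\asymp P(y')$ whenever $y_\sigma\asymp y'_\sigma$ for all $\sigma$.

As usual, $f\ll g$ means that $f\leq Cg$ for a constant $C$, and $f\asymp g$ means that $f\ll g\ll f$. Up to the end of Section \ref{sec:upper}, all constants depend only on $d$.

\section{Empty boxes and signatures of units}\label{sec:boxes}

Let us start with the size of $u(\co)$.

\begin{proposition}\label{pr:nu}
We always have $u(\co)\ll\Delta^{1/2}/\nu$ and $\Delta^{1/2}/\nu\gg\Delta^{1/(2d-2)}$. If $\co$ has units of all signatures, then $u(\co)\asymp\Delta^{1/2}/\nu$.
\end{proposition}

\begin{proof}
If $y$ is empty, then the covering radius of $y^{-1}\co$ is $\gg1$. Hence there is $t\geq1$ for which $(ty)^{-1}\co$ has $\lambda_d\asymp1$. Its dual lattice then contains a non-zero vector $ty\delta$ of bounded length, where $\delta\in\co^\vee$. Therefore
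\[
P(y)\leq P(ty)\asymp\frac{N(ty)}{\Delta^{1/2}}\ll\frac1{|N(\delta)|\Delta^{1/2}}\leq\frac{\Delta^{1/2}}\nu.
\]

The lattice $\co$ itself has $\lambda_1=1$, and so
\begin{equation}\label{eq:last}
\lambda_d(\co)\gg\Delta^{1/(2d-2)}.
\end{equation}
Thus some non-zero $\delta\in\co^\vee$ has $|N(\delta)|\ll\Delta^{-d/(2d-2)}$, which gives the second estimate.

If there are units of all signatures, we can choose $\delta\in\co^\vee$ of norm $\nu/\Delta$ to be totally positive. As $\Tr(\delta\alpha)\geq1$ for all $\alpha\in\co^+$, the vector $y=(d\delta)^{-1}$ is empty, and $P(y)\gg N(y)/\Delta^{1/2}\asymp\Delta^{1/2}/\nu$.
\end{proof}

In particular, $u(\co)$ is finite, and Theorem \ref{thm:allsign} will follow from Theorem \ref{thm:main}.

\begin{lemma}\label{lemma:sign}
If $\co$ has signature rank $s$, then $u(\co)\geq\lambda_s(\co)$.
\end{lemma}

\begin{proof}
The elements of $\co$ of maximum norm less than $\lambda_s$ span a subspace $E\subset\R^d$ of dimension at most $s-1$. There is a set of $s$ coordinates on which the units attain all combinations of signs, and there is a non-zero vector $g\perp E$ supported on this set. Choose a unit $\ve$ with $\ve g\succeq0$. Then no vector of $E$ has the signature of $\ve$.

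If $\alpha\in\co^+$ satisfied $\alpha\prec\lambda_s|\ve|$, then $\alpha/\ve$ would be such a vector. Hence $y=\lambda_s|\ve|$ is empty, and the integer multiples of $\ve$ show that $P(y)\geq\lambda_s$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:general}(2),(3)$]
Let $\omega_1,\dots,\omega_s\in\co$ be linearly independent elements of maximum norm at most $\lambda_s$.

If $s>d/2$, then the products $\omega_i\omega_j$ span $K$ over $\Q$. Otherwise the $\omega_i$ would span a totally isotropic subspace of the non-degenerate form $\Tr(\delta xy)$ for some $\delta\in K^\times$, and such a subspace has dimension at most $d/2$. Thus $\lambda_s^2\geq\lambda_d$, and (2) follows from \eqref{eq:last} and Lemma \ref{lemma:sign}.

In case (3), one of the $\omega_i$ generates $K$, and so $\Delta\leq\operatorname{disc}(\omega_i)\ll\lambda_s^{d(d-1)}$.
\end{proof}

\section{Construction of universal forms}\label{sec:upper}

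In this Section we prove the upper bounds in Theorems \ref{thm:main} and \ref{thm:general}. Let us call $\alpha\in\co^+$ \emph{small} if the vector $\alpha/d$ is empty. Every indecomposable is small.

\begin{lemma}\label{lemma:sum}
Every $\alpha\in\co^+$ is a linear combination of at most $d+1$ small elements with coefficients in $\Z_{\geq0}$.
\end{lemma}

\begin{proof}
Consider the expressions $\alpha=\sum t_\beta\beta$ with real $t_\beta\geq0$, where $\beta$ runs over the finitely many elements of $\co^+$ with $\beta\preceq\alpha$. They form a non-empty polytope. Choose a vertex at which $\sum t_\beta$ is maximal. At most $d$ of its coordinates $t_\beta$ are non-zero, and the corresponding $\beta$ are indecomposable by maximality.

The remainder $\rho=\sum(t_\beta-\lfloor t_\beta\rfloor)\beta$ lies in $\co^+\cup\{0\}$, and its coefficients add up to less than $d$. If some $\gamma\in\co^+$ satisfied $\gamma\prec\rho/d$, then writing $\rho=d\gamma+(\rho-d\gamma)$ would increase $\sum t_\beta$. Hence $\rho$ is zero or small.
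\end{proof}

The saving for non-classical forms comes from the root lattices $D_n$.

\begin{lemma}\label{lemma:root}
Let $C\geq1$ depend only on $d$, and let $y\succ0$. There is a quadratic form of rank $\ll P(y)^{1/2}$ that represents all $\alpha\in\co$ with $y\preceq\alpha\preceq Cy$.
\end{lemma}

\begin{proof}
Let $\ve>0$ be a small constant. After cutting the box into $O(1)$ pieces, it suffices to represent the elements $\alpha_0+x$, where $\alpha_0\succeq y$ is a fixed element of $\co$ and $x\in\co$ satisfies $|x|\preceq\ve y$.

Let $b_i$ be a reduced basis of $y^{-1}\co$. Then $x=\sum n_iyb_i$ with $|n_i|\leq M_i$ for some integers $0\leq M_i\ll\ve/\lambda_i$. Put $h_i=\max(1,\lceil M_i^{1/2}\rceil)$ and write $n_i=p_i+q_i$, where $h_i\mid p_i$, $|p_i|\leq M_i$, and $|q_i|\leq h_i-1\leq M_i$. Let $X$ be the set of all possible sums $\sum p_iyb_i$ and $\sum q_iyb_i$. Then $x\in X+X$ and $\#X\ll P(y)^{1/2}$ by \eqref{eq:count}. If $\ve$ is small enough, then $|\xi|\prec y/2$ for all $\xi\in X$.

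Consider the totally positive form
\[
Q=\sum_{\xi\in X}\Big(\frac{\alpha_0}2+\xi\Big)\big(z_\xi^2+w_\xi^2\big)
\]
on the group of integer vectors $(z_\xi,w_\xi)_{\xi\in X}$ with even sum of coordinates. Its values lie in $\co$, and hence so do its coefficients in a $\Z$-basis of this group. It has rank $2\#X$ and represents $\alpha_0+\xi+\xi'$ for all $\xi,\xi'\in X$.
\end{proof}

\begin{proposition}\label{pr:upper}
For every order $\co$ we have $\mcl(\co)\ll\iota(\co)\ll R\,u(\co)$ and $m(\co)\ll R\,u(\co)^{1/2}$.
\end{proposition}

\begin{proof}
By \cite[Proposition 7.1]{KT} and the bound on the Pythagoras number quoted there, there is a diagonal universal form of rank $\ll\iota(\co)$. This is the first estimate.

The logarithms of the squares of units form a lattice of covolume $\asymp R$ in the trace zero hyperplane. Its non-zero vectors have length $\gg1$ by Northcott's theorem, and so the quotient torus is covered by $\ll R$ balls of bounded radius. Thus there are $\ll R$ vectors $z_i\succ0$ such that each $\alpha\in\co^+$, after multiplication by the square of a unit, satisfies $y\preceq\alpha\preceq Cy$ for some $y=2^kz_i$ with $k\in\Z$. Call such a vector $y$ \emph{occupied} if the box $y\preceq\alpha\preceq Cy$ contains a small element.

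If $y$ is occupied, then $y/d$ is empty, and so $P(y)\ll u(\co)$. Fix $i$ and let $y$ be the largest occupied vector of the form $2^kz_i$, if there is one. If $2^{-h}y$ is also occupied, then the lattice $2^hy^{-1}\co$ has $\lambda_1\leq C$, and \eqref{eq:count} gives $P(2^{-h}y)\ll2^{-h}P(y)$. Summing the geometric series, we get
\[
\sum_{y\text{ occupied}}P(y)\ll R\,u(\co),\qquad\sum_{y\text{ occupied}}P(y)^{1/2}\ll R\,u(\co)^{1/2}.
\]
The first of these bounds $\iota(\co)$. By the second one and Lemma \ref{lemma:root}, there is a form of rank $\ll R\,u(\co)^{1/2}$ that represents all small elements. The orthogonal sum of $4(d+1)$ copies of this form is universal by Lemma \ref{lemma:sum} and Lagrange's theorem.
\end{proof}

\section{Limits of rescaled orders}\label{sec:limits}

We will prove the lower bounds by contradiction, working with a sequence of orders $\co_n$ of degree $d$. \emph{From now until the end of Section $\ref{sec:lower}$, implied constants may depend on the sequence, but not on $n$.}

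Let $y_n\succ0$ be vectors such that the lattices $\Lambda_n=y_n^{-1}\co_n$ have $\lambda_d\ll1$, and put $P_n=P(y_n)$. Take reduced bases $b_{1,n},\dots,b_{d,n}$. After passing to a subsequence, there is $f$ such that
\begin{itemize}
\item for $i\leq f$, we have $b_{i,n}\to0$ and $b_{i,n}/\|b_{i,n}\|\to b_i$,
\item for $i>f$, we have $b_{i,n}\to b_i\neq0$.
\end{itemize}
The vectors $b_1,\dots,b_d$ are linearly independent by \eqref{eq:reduced}. Put
\[
V_n=\sum_{i\leq f}\R b_{i,n},\qquad V=\sum_{i\leq f}\R b_i,\qquad\Gamma=V+\sum_{i>f}\Z b_i.
\]
In this situation we write $\Lambda_n\to\Gamma$. The group $\Gamma$ is closed and $\R^d/\Gamma$ is compact. Expressing vectors in our bases and using \eqref{eq:reduced} and \eqref{eq:count}, we obtain the following properties.

\begin{itemize}
\item[(L1)] Every bounded sequence $x_n\in\Lambda_n$ has a subsequence that converges to some $x\in\Gamma$ and along which the coefficients at $b_{f+1,n},\dots,b_{d,n}$ are constant. Along it, $x_n\in V_n$ if and only if $x\in V$.
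\item[(L2)] There is $0<\eta\leq1/2$ such that $\|x\|\geq\eta$ for all $x\in\Gamma\setminus V$ and all $x\in\Lambda_n\setminus V_n$. We fix such an $\eta$.
\item[(L3)] For large $n$, a fixed neighborhood of a point of $\Gamma$ contains $\gg P_n$ points of $\Lambda_n$.
\end{itemize}

If all $y_n$ are empty, then $\Lambda_n$ has no point in $(0,1)^d$, and so $V$ contains no totally positive vector by (L3). Let us check that we can always get into this situation.

\begin{lemma}\label{lemma:limit}
Every sequence of orders of degree $d$ has a subsequence $\co_n$ with empty vectors $y_n$ such that $P_n\gg u(\co_n)$ and $\Lambda_n\to\Gamma$ for some $\Gamma$.
\end{lemma}

\begin{proof}
Among all subsequences and all choices of empty $y_n$ with $P_n\gg u(\co_n)$, take one for which the number $g$ of bounded successive minima of $\Lambda_n$ is the largest. We need to show that $g=d$, so assume that $g<d$.

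Let $E_n$ be spanned by $g$ independent bounded vectors of $\Lambda_n$. We may assume that $E_n$ converges to a subspace $E$ and that $e_1\notin E$. Then there is $0<\ve<1$ such that for large $n$, no vector $x$ with $x_1\geq1$ and $|x_2|,\dots,|x_d|\leq\ve$ lies in $E_n$.

Let $z_n=(t_n,\ve,\dots,\ve)$, where $t_n\geq1$ is the largest number for which $z_ny_n$ is empty. Then $P(z_ny_n)\gg P_n$. By the maximality of $t_n$, there is $x\in\Lambda_n$ with $t_n\leq x_1<2t_n$ and $0<x_2,\dots,x_d<\ve$. As $x\notin E_n$, the lattice $z_n^{-1}\Lambda_n$ contains $g+1$ independent bounded vectors, contrary to the choice of $g$.
\end{proof}

\section{Chains and ranks of universal forms}\label{sec:chains}

Throughout this Section, let $y_n$ be empty and $\Lambda_n\to\Gamma$. Put $\Gamma^+=\{\gamma\in\Gamma\mid\gamma\succeq0\}$, and let $S\subset\{1,\dots,d\}$ be the union of the supports of the vectors in $V\cap\Gamma^+$. We say that $\alpha\in\Gamma^+$ is \emph{good} if
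\begin{itemize}
\item $\sum_{\sigma\in S}\alpha_\sigma<\eta/4$, and
\item each fixed neighborhood of $\alpha$ contains $\gg P_n$ totally positive points of $\Lambda_n$ for large $n$.
\end{itemize}
By (L3), the second condition holds automatically if $\alpha\succ0$.

The \emph{length} $\len(\alpha)$ is the largest $j$ for which there are $\gamma_1,\dots,\gamma_j\in\Gamma^+\setminus V$ (not necessarily distinct) with $\gamma_1+\dots+\gamma_j\preceq\alpha$. It is finite by (L2). The following is our substitute for the trace one method.

\begin{proposition}\label{pr:key}
If $\alpha$ is good, then $P_n\ll\mcl(\co_n)^{\len(\alpha)}$ and $P_n\ll m(\co_n)^{\len(2\alpha)}$.
\end{proposition}

For the proof, let $H$ be a real vector space with a symmetric bilinear map $b:H\times H\to\R^d$ whose coordinates $b_\sigma$ are positive semidefinite. Put $|x|_H=\|b(x,x)\|^{1/2}$. This is a Euclidean seminorm, and by the Cauchy--Schwarz inequality
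\begin{equation}\label{eq:CS}
\|b(x,x')\|\leq\sum_\sigma\big(b_\sigma(x,x)\,b_\sigma(x',x')\big)^{1/2}\leq|x|_H|x'|_H.
\end{equation}
A finite non-empty set $A\subset H$ with centroid $c$ is \emph{$\theta$-balanced} if
\[
\frac1{\#A}\sum_{w\in A}\|b(x,w-c)\|\leq\theta|x|_H\qquad\text{for all }x\in H.
\]

\begin{lemma}\label{lemma:balanced}
Let $A\subset H$ be a finite non-empty set with $|v|_H^2\leq T$ for all $v\in A$. For each $\theta>0$, it has a $\theta$-balanced subset with at least $\exp(-4d^2T/\theta^2)\,\#A$ elements.
\end{lemma}

\begin{proof}
Put $\tau=(\theta/2d)^2$ and choose a non-empty $A'\subset A$, with centroid $c$, for which $|c|_H^2+\tau\log\#A'$ is maximal. Then $\#A'\geq e^{-T/\tau}\#A$.

If we split $A'$ into two non-empty parts of densities $p,1-p$ and with centroids $c_1,c_2$, then maximality gives
\[
p|c_1-c|_H^2\leq p|c_1|_H^2+(1-p)|c_2|_H^2-|c|_H^2\leq\tau\Big(p\log\frac1p+(1-p)\log\frac1{1-p}\Big)\leq\tau.
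\]
Now fix $x$ and $\sigma$. The numbers $b_\sigma(x,w-c)$ for $w\in A'$ have mean zero. If they do not all vanish, take for the first part those $w$ at which they are positive. The mean of their absolute values is then $2p\,b_\sigma(x,c_1-c)\leq2\tau^{1/2}|x|_H$. It remains to sum over $\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition $\ref{pr:key}$]
Let $L_n$ be a universal lattice over $\co_n$ of rank $r_n$. Put $\kappa=1$ if we are dealing with classical lattices, and $\kappa=2$ otherwise. Then $b=\kappa y_n^{-1}B$ maps $L_n\times L_n$ to $\Lambda_n$, and it extends to a map as above on $H=L_n\otimes_\Z\R\cong\R^{dr_n}$.

Let $j=\len(\kappa\alpha)$ and assume for contradiction that $P_n/r_n^j\to\infty$ along a subsequence. Take $0<\theta<\eta/4$, and let $n$ be large in terms of $\theta$. The constants in the terms $O(\theta)$ below depend on neither $\theta$ nor $n$.

\medskip

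\emph{Step 1: the representing vectors.}
As $\alpha$ is good and $L_n$ is universal, there is a set $A\subset L_n$ with $\#A\gg_\theta P_n$ such that $\|y_n^{-1}Q(v)-\alpha\|\leq\theta$ for all $v\in A$. By (L2), all the values $b(v,v)$ for $v\in A$ are congruent modulo $V_n$. We claim that for large $n$,
\begin{equation}\label{eq:offdiag}
b(v,w)\not\equiv b(v,v)\pmod{V_n}\qquad\text{for all distinct }v,w\in A.
\end{equation}
Otherwise, for infinitely many $n$ the vector $x_n=y_n^{-1}Q(v-w)$ would be a totally positive element of $\Lambda_n\cap V_n$. Its coordinates are at most $4\alpha_\sigma+4\theta$, which is less than $1$ for $\sigma\in S$. By (L1), a subsequence of $x_n$ converges to a vector in $V\cap\Gamma^+$, and so the coordinates outside $S$ tend to zero along it. This contradicts the emptiness of $y_n$.

\medskip

\emph{Step 2: nested clusters.}
We will construct $\theta$-balanced sets $A\supset A_0\supset A_1\supset\dots\supset A_{j+1}$ with centroids $c_i$, such that $\#A_i\gg_\theta P_n/r_n^i$. In particular, $\#A_i\geq2$ for $i\leq j$ and large $n$. The set $A_0$ is given by Lemma \ref{lemma:balanced}.

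Assume that we already have $A_i$. Since
\[
b(v,w)-b(c_i,c_i)=b(v,w-c_i)+b(c_i,v-c_i),
\]
the mean of $\|b(v,w)-b(c_i,c_i)\|$ over all pairs $v,w\in A_i$ is $O(\theta)$. Thus there is a value $\beta_i=b(v,w)\in\Lambda_n$ with
\begin{equation}\label{eq:beta}
\beta_i=b(c_i,c_i)+O(\theta).
\end{equation}
If $i\leq j$, then at least half of the pairs have $v\neq w$, and we take $\beta_i$ from such a pair.

Now let $i\leq j$. The set $A_i'$ of those $w\in A_i$ with $\|b(c_i,w-c_i)\|\leq2\theta|c_i|_H$ contains at least half of $A_i$. By \eqref{eq:offdiag}, there is a linear form $\ell$ on $\R^d$ that vanishes on $V_n$, but not at the vectors $b(v,v)-\beta_i$. The symmetric matrix
\[
\big(\ell(b(v,w)-\beta_i)\big)_{v,w\in A_i'}
\]
has non-zero diagonal entries and rank at most $dr_n+1$. A maximal diagonal principal submatrix thus has at most $dr_n+1$ rows, and every column of the whole matrix has a non-zero entry in one of these rows. Hence there is $v_i\in A_i'$ such that $b(v_i,w)-\beta_i\notin V_n$ for at least $\#A_i'/(dr_n+1)$ vectors $w\in A_i'$. For all of them, $\|b(v_i,w)-\beta_i\|\geq\eta$ by (L2).

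The values $b(v_i,w)$ are bounded, and so for $\gg\#A_i/r_n$ of these vectors $w$ they lie in a single ball of diameter $\eta/2$. Let $A_{i+1}$ be the balanced subset of these vectors given by Lemma \ref{lemma:balanced}. Averaging over $w\in A_{i+1}\subset A_i'$, we get
\begin{equation}\label{eq:step}
\|b(v_i,c_{i+1})-\beta_i\|\geq\eta/2\qquad\text{and}\qquad b(c_i,c_{i+1}-c_i)=O(\theta).
\end{equation}

\medskip

\emph{Step 3: the chain.}
For $0\leq i\leq j$, put $z_i=c_{i+1}-c_i$ and $\gamma_i=\beta_{i+1}-\beta_i\in\Lambda_n$. By \eqref{eq:beta} and \eqref{eq:step},
\[
\gamma_i=b(z_i,z_i)+O(\theta)\qquad\text{and}\qquad\sum_{i=0}^j\gamma_i=b(c_{j+1},c_{j+1})-b(c_0,c_0)+O(\theta).
\]
Here $b(z_i,z_i)\succeq0$ and $b(c_0,c_0)\succeq0$, while $b(c_{j+1},c_{j+1})\preceq\kappa\alpha+O(\theta)$ by convexity. Moreover, $v_i\in A_i'$ implies that $b(v_i,c_i)=\beta_i+O(\theta)$, and so $\|b(v_i,z_i)\|\geq\eta/2-O(\theta)$.

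Now let $\theta\to0$ and $n\to\infty$, keeping $n$ large in terms of $\theta$. By (L1), we may assume that the vectors $\gamma_i$ converge. Denoting the limits again by $\gamma_i$ and applying \eqref{eq:CS} to $b(v_i,z_i)$, we obtain
\[
\gamma_0,\dots,\gamma_j\in\Gamma^+,\qquad\gamma_0+\dots+\gamma_j\preceq\kappa\alpha,\qquad\sum_\sigma(\kappa\alpha_\sigma\gamma_{i,\sigma})^{1/2}\geq\eta/2.
\]
If some $\gamma_i$ lay in $V$, it would be supported on $S$, and the last sum would be at most $\kappa\sum_{\sigma\in S}\alpha_\sigma<\eta/2$. Hence no $\gamma_i$ lies in $V$, and $\len(\kappa\alpha)\geq j+1$, a contradiction.
\end{proof}

\section{Lower bounds}\label{sec:lower}

If one of the lower bounds in Theorem \ref{thm:main} or \ref{thm:general}(1) failed, there would be a sequence of orders $\co_n$ along which $u(\co_n)$, divided by the relevant power of the rank, tends to infinity. By Proposition \ref{pr:key}, it suffices to find a subsequence, empty vectors $y_n$ with $P_n\gg u(\co_n)$ and $\Lambda_n\to\Gamma$, and a good point $\alpha$ of small length. Note that $u(\co_n)\to\infty$, and so $V\neq0$ by \eqref{eq:count}.

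For Theorem \ref{thm:main} we need
\begin{equation}\label{eq:goal}
\len(\alpha)\leq1\qquad\text{and}\qquad\len(2\alpha)\leq2.
\end{equation}
This holds whenever there is a linear form $\ell$ that is non-negative on $\Gamma^+$ and satisfies
\begin{equation}\label{eq:crit}
\ell(\alpha)<\tfrac32\inf\{\ell(\gamma)\mid\gamma\in\Gamma^+\setminus V,\ \gamma\preceq2\alpha\}.
\end{equation}

\subsection{Units of all signatures}

Here we are free to change the signs of the coordinates, and so we can look for $\alpha$ in any orthant.

Let $\delta_n\in\co_n^\vee$ be non-zero with minimal $|N(\delta_n)|$, and put $y_n=|\delta_n|^{-1}$. Every non-zero vector $g$ of the dual lattice $\Lambda_n^*=|\delta_n|^{-1}\co_n^\vee$ satisfies
\begin{equation}\label{eq:adm}
|N(g)|\geq1,
\end{equation}
and $\Lambda_n^*$ contains a vector with coordinates $\pm1$. Hence $\Lambda_n$ has $\lambda_d\asymp1$, and $P_n\asymp u(\co_n)$ by \eqref{eq:count} and Proposition \ref{pr:nu}. We may assume that $\Lambda_n\to\Gamma$, where $\Gamma\neq V$. The last $d-f$ vectors of the dual bases converge to a basis of
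\[
\Gamma^*=\{g\in\R^d\mid\Tr(g\Gamma)\subset\Z\}.
\]
Thus $\Gamma^*$ is a lattice in $V^\perp$ whose non-zero vectors also satisfy \eqref{eq:adm}. Let $\mu$ be the minimum of $\|\gamma\|$ on $\Gamma\setminus V$.

\begin{lemma}\label{lemma:orthant}
There are $\xi\in\Gamma\setminus V$ and $g\in V^\perp$ such that $\|\xi\|<\frac32\mu$ and $\xi g\succ0$.
\end{lemma}

\begin{proof}
Consider the pairs $\xi\in\Gamma\setminus V$, $g\in V^\perp$ such that $\|\xi\|<\frac32\mu$ and $\operatorname{sgn}\xi_\sigma=\operatorname{sgn}g_\sigma\in\{0,\pm1\}$ for all $\sigma$. To see that such a pair exists, take $p>1$ with $d^{1-1/p}<\frac32$ and let $\xi$ minimize the $\ell^p$-norm on $\Gamma\setminus V$. Then $\|\xi\|\leq d^{1-1/p}\mu$. Differentiating along $V$ shows that the vector with coordinates $g_\sigma=\operatorname{sgn}(\xi_\sigma)|\xi_\sigma|^{p-1}$ lies in $V^\perp$.

Choose a pair whose common support $I$ is the largest possible, and assume for contradiction that its complement $J$ is non-empty. Let $\pi:\R^d\to\R^J$ be the projection. If $x\in V$ and $h\in V^\perp$ satisfied $\pi(x)=\pi(h)\neq0$, then $(\xi+\ve x,g+\ve h)$ would be a pair with larger support for small $\ve>0$. Hence $\R^J=\pi(V)\oplus\pi(V^\perp)$. The subspace $V^\perp\cap\R^J$ of $\pi(V^\perp)$ is the orthogonal complement of $\pi(V)$ in $\R^J$, and so it equals $\pi(V^\perp)$ by comparing dimensions. Therefore
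\[
V^\perp=U_1\oplus U_2\qquad\text{with }U_1\subset\R^I,\ U_2\subset\R^J.
\]

Let $k_i=\dim U_i$. Both dimensions are positive by \eqref{eq:adm}. For every $t>0$, Minkowski's theorem gives a non-zero vector of $\Gamma^*$ whose components in $U_1$ and $U_2$ have lengths $\ll t^{k_2}$ and $\ll t^{-k_1}$, respectively. By \eqref{eq:adm} we get $t^{k_2\#I-k_1\#J}\gg1$ for all $t>0$, and so
\[
k_2\#I=k_1\#J.
\]
The linear form $h\mapsto\Tr(h\xi)$ is integer-valued and non-zero on $\Gamma^*$, and it vanishes on $U_2$. Its kernel in $\Gamma^*$ is therefore a lattice of full rank in $U_1'\oplus U_2$, where $U_1'\subset U_1$ has dimension $k_1-1$. The same argument applies to this lattice and gives $k_2\#I=(k_1-1)\#J$, a contradiction.
\end{proof}

Let $\ve_n\in\co_n$ be a unit with the signature of $\xi$. Replacing $y_n$ by $|\ve_n|y_n$ preserves $P_n$ and multiplies $\Lambda_n$ by the vector of signs of $\xi$. We may thus assume that $\xi\succ0$ and $g\succ0$.

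As $g\perp V$, the space $V$ contains no non-zero vector $x\succeq0$, and the same holds for $V_n$ when $n$ is large. Hence $S=\emptyset$, and $(\eta/d)y_n$ is empty by (L2). After this last rescaling, which multiplies $\Gamma$, $\xi$, and $\mu$ by the same constant and preserves $P_n\asymp u(\co_n)$, the point $\alpha=\xi$ is good and satisfies \eqref{eq:crit} with $\ell=\Tr$. This proves Theorem \ref{thm:main} for orders with units of all signatures.

\subsection{Quadratic and cubic orders}

Let $d\leq3$ and take $y_n$ as in Lemma \ref{lemma:limit}. Recall that $V\neq0$ contains no totally positive vector.

If $\dim V=d-1$, then $\Gamma=\ell^{-1}(\Z)$ for a linear form $\ell$ with non-negative coefficients, and $S$ is the set of indices at which the coefficient vanishes. Any $\alpha\succ0$ with $\ell(\alpha)=1$ and sufficiently small coordinates in $S$ is good and satisfies \eqref{eq:crit}.

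It remains to treat the case $d=3$ and $V=\R x$. Up to the sign of $x$ and the order of the coordinates, there are four possibilities for the signs of the $x_\sigma$. Since $P(zy_n)\gg N(z)P_n\gg N(z)u(\co_n)$ uniformly in $z\succ0$, we can use the following property:
\begin{itemize}
\item[(M)] The vectors $z\succ0$ for which $zy_n$ is empty for infinitely many $n$ have bounded $N(z)$.
\end{itemize}

\subsubsection{The case $(+,0,0)$}
Let $z=(t,\eta/3,\eta/3)$ for a fixed $t$. By (L2), all $\gamma\in\Gamma$ with $|\gamma|\preceq z$ lie in $V$, and so for large $n$, all such points of $\Lambda_n$ lie on the line $V_n$. This line contains no totally positive vector, because $b_{1,n}\to0$ and $y_n$ is empty. Hence $zy_n$ is empty for large $n$. As $t$ is arbitrary, this contradicts (M).

\subsubsection{The case $(+,+,0)$}
Here $S=\{1,2\}$. For large $M$, put
\[
\ell(z)=M\Big(\frac{z_1}{x_1}+\frac{z_2}{x_2}\Big)+z_3,\qquad F(z)=M\Big|\frac{z_1}{x_1}-\frac{z_2}{x_2}\Big|+|z_3|.
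\]
Then $\ell\geq F$ on $\Gamma^+$, and $F$ is a norm on the plane $\R^3/V$. Let $z$ minimize $F$ on $\Gamma\setminus V$; by Minkowski's theorem, $F(z)\ll M^{1/2}$. After changing the sign of $z$ and adding a multiple of $x$, we have $z\succeq0$ and $z_1z_2=0$. Thus $\ell(z)=F(z)$ and $z_1+z_2\ll M^{-1/2}$. For large $M$ we get $z_1+z_2<\eta/4$, and so $z_3>0$ by (L2). For small $\ve>0$, the point $\alpha=z+\ve x\succ0$ is good and satisfies \eqref{eq:crit}.

\subsubsection{The cases $(-,-,+)$ and $(+,-,0)$}
Now $S=\emptyset$. The image of $\R^3_{\geq0}$ in the plane $\R^3/V$ is a pointed cone $\mathcal C$, whose interior is the image of $\R^3_{>0}$. Consider a bounded edge of the Klein polygon, i.e., of the convex hull of the non-zero points of the lattice $\Gamma/V$ in $\mathcal C$. By Pick's formula, it lies on a line $\ell=1$, where $\ell$ is an integer-valued linear form that is $\geq1$ at all of these points. If the edge contains a lattice point in the interior of $\mathcal C$, then this point lifts to some $\alpha\succ0$ satisfying \eqref{eq:crit}, and we are done.

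Otherwise, the endpoints of the edge form a basis of $\Gamma/V$ and generate $\mathcal C$. To simplify the notation, we rescale the coordinates by fixed positive factors. This affects neither lengths nor goodness, and $\Lambda_n$ still has no point in $(0,\ve)^3$ for some fixed $0<\ve<1$.

In the case $(-,-,+)$, the boundary rays of $\mathcal C$ come from $e_1$ and $e_2$. We may thus assume that $\Gamma=\R x+\Z e_1+\Z e_2$, where $x=(-1,-c,1)$ and $0<c\leq1$. Take $\alpha=e_1+e_2+\frac23x\succ0$ and $\ell(z)=z_2+cz_3$, which is integer-valued on $\Gamma$ and has $\ell(\alpha)=1$. The only elements of $\Gamma^+\setminus V$ on which $\ell$ vanishes are the positive integer multiples of $e_1$. These are not $\preceq2\alpha$, as $2\alpha_1=\frac23$. Hence \eqref{eq:crit} holds.

In the case $(+,-,0)$, we may similarly assume that $\Gamma=\{z\mid z_1+z_2\in\Z,\ z_3\in\Z\}$. Let $\Pi_n$ be the plane spanned by $V_n$ and by a vector of $\Lambda_n$ that tends to $e_1$. For large $n$ it has an equation $z_3=p_nz_1+q_nz_2$. The set
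\[
T_n=\{t\in(0,1)\mid p_nt+q_n(1-t)>0\}
\]
is either empty, or an interval with $0$ or $1$ as an endpoint. After passing to a subsequence and possibly exchanging the first two coordinates, one of the following holds.
\begin{itemize}
\item All $T_n$ contain a fixed neighborhood of some $t\in(0,1)$. Put $\alpha=(t,1-t,0)$. For large $n$, the points of $\Lambda_n$ near $\alpha$ lie in $\Pi_n$ and are totally positive. Thus $\alpha$ is good, and \eqref{eq:crit} holds with $\ell=\Tr$.
\item We have $T_n\subset(1-o(1),1)$, so that totally positive points of $\Pi_n$ satisfy $z_2=o(z_1)$. Fix $t>0$. By (L1), for large $n$ every totally positive $z\in\Lambda_n$ with $z\prec(\ve,t,\ve)$ lies in $\Pi_n$, and hence in $(0,\ve)^3$. So there is no such $z$, which contradicts (M) as $t$ is arbitrary.
\end{itemize}

We have established \eqref{eq:goal} in all cases that can occur. Together with Proposition \ref{pr:upper}, this finishes the proof of Theorem \ref{thm:main}.

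\subsection{Arbitrary orders}

Again take $y_n$ as in Lemma \ref{lemma:limit}. Let us first check that there is a good point $\alpha\succ0$. Choose $x\in V\cap\Gamma^+$ with support $S$ and $\|x\|<\eta/8$, and let $z=\sum_{\sigma\notin S}e_\sigma$. As $\R^d/\Gamma$ is compact, there are integers $q\geq1$ for which $qz$ is arbitrarily close to $\Gamma$. Any point of $\Gamma$ that is close enough to $x+qz$ is totally positive and good.

Now choose a good $\alpha\succ0$ for which $\|\alpha\|$ exceeds the infimum over all such points by less than $\eta/2$. We claim that
\[
\len(\alpha)\leq d\qquad\text{and}\qquad\len(2\alpha)\leq2d-1.
\]
Let $\kappa\in\{1,2\}$ and $\gamma_1+\dots+\gamma_j\preceq\kappa\alpha$ with $\gamma_i\in\Gamma^+\setminus V$. For each $\sigma$, let us \emph{reserve} one index $i$ with $\gamma_{i,\sigma}>0$, if there is any. Subtracting unreserved summands from $\kappa\alpha$ then always leaves a totally positive vector.

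If $\kappa=1$ and $j>d$, there is an unreserved summand $\gamma$. If $\kappa=2$ and $j\geq2d$, there are at least $d$ unreserved summands. Since $\Gamma/2\Gamma\cong(\Z/2\Z)^{d-f}$ with $f\geq1$, some non-empty set of them has sum $2\gamma$ with $\gamma\in\Gamma^+$. In both cases $\alpha-\gamma\succ0$ is good, and $\|\alpha-\gamma\|\leq\|\alpha\|-\eta/2$ by (L2). This contradicts the choice of $\alpha$.

Thus the claim holds, and Propositions \ref{pr:key} and \ref{pr:upper} give Theorem \ref{thm:general}(1).

\section{Two families and open questions}\label{sec:families}

To illustrate the results, let us return to two families from \cite{KT}. In both of them, $\Delta\asymp a^4$ and $R\ll(\log a)^2$ as $a\to\infty$.

\subsection{The simplest cubic fields}
Let $\rho$ be a root of $x^3-ax^2-(a+3)x-1$, and assume that $\co=\Z[\rho]$ is the maximal order. There are units of all signatures, and $\nu=1$ because the different is principal. Hence $u(\co)\asymp a^2$ and
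\[
a\ll m(\co)\ll a(\log a)^2.
\]
Of the two estimates $a\ll m(\co)\ll a^2$ in \cite[Theorem 1.1]{KT}, it is thus the lower one that has the correct exponent.

\subsection{Ennola's cubic orders}
Let $\rho$ be a root of $x^3+(a-1)x^2-ax-1$ with $a\geq3$, and let $\co=\Z[\rho]$. Here \cite[Corollary 8.2]{KT} gives a diagonal universal form of rank $12a$, and a lower bound that holds only for diagonal forms.

The unit $\rho$ has mixed signs, and all conjugates of the basis $1,\rho,\rho^{-1}$ are $O(a)$. Hence $\lambda_2(\co)\asymp\Delta^{1/2}/\lambda_3(\co)\gg a$, and $u(\co)\gg a$ by Lemma \ref{lemma:sign}. Theorem \ref{thm:main} now gives $u(\co)\asymp a$ and
\[
\mcl(\co)\asymp a,\qquad a^{1/2}\ll m(\co)\ll a^{1/2}(\log a)^2.
\]

\medskip

The main remaining problem is the influence of a large regulator. Is $m(\co)\gg_\ve R\,\Delta^{-\ve}$ in each fixed degree? If so, non-classical forms would lose their advantage over fields of small class number. It would also be interesting to find the best exponents in Theorem \ref{thm:general}(1) for $d\geq4$.

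\end{document}
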